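\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm d}

\begin{document}

\title[Isolated symplectically degenerate maxima]{Symplectically degenerate maxima\\ that are isolated periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hingston, a symplectically degenerate maximum of a Hamiltonian diffeomorphism of the standard torus forces infinitely many periodic points. It has been an open question whether these points must accumulate at the maximum. In dimension two they do, even for homeomorphisms. In every dimension $2d\geq6$ we construct a Hamiltonian diffeomorphism of class $C^{1,\alpha}$, smooth outside a finite set, with a symplectically degenerate maximum that is isolated in the set of all periodic points. The question remains open for $C^\infty$ diffeomorphisms.
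\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Conley conjecture states that every Hamiltonian diffeomorphism of the standard symplectic torus $(\T^{2d},\omega)$ has infinitely many periodic points. Its non-degenerate case is due to Conley and Zehnder \cite{CZ84}, its two-dimensional case to Franks and Handel \cite{FH03}, and the general case to Hingston \cite{Hin09}. The heart of Hingston's proof concerns the fixed points now called symplectically degenerate maxima. The basic example is a fixed point $z_0$ at which a generating function has an isolated maximum with vanishing Hessian. If $z_0$ is isolated as a fixed point of every iterate, Hingston finds periodic orbits whose average actions tend to the action of $z_0$ without being equal to it. Ginzburg \cite{Gin10} extended this to symplectically aspherical manifolds, and Mazzucchelli \cite{Maz13} gave a short proof for tori by means of generating functions. Recently, Bai, Shelukhin, Wilkins and Xu \cite{BSWX26} showed that a symplectically degenerate maximum forces infinitely many periodic points on any closed symplectic manifold. We refer to \cite{GG15} for a survey.

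The hypothesis of these theorems is local, but their proofs do not locate the orbits. This leads to a question of Hingston, recorded in the introduction of \cite{Maz13}: \emph{do the new action values come from periodic points that accumulate at $z_0$?} On surfaces the answer is positive. Yan \cite{Yan16} proved that, for an area-preserving homeomorphism isotopic to the identity on a surface of finite area, an isolated fixed point of Lefschetz index one and zero local rotation is accumulated by periodic points. No differentiability is needed there. We show that in higher dimension the answer is negative, even for diffeomorphisms with H\"older continuous differential.

\begin{thm}\label{t:main}
There is $\alpha>0$ such that, for every $d\geq3$, the standard symplectic torus $(\T^{2d},\omega)$ admits a Hamiltonian diffeomorphism $\phi$ of class $C^{1,\alpha}$, smooth outside a finite set, with the following properties.
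\begin{itemize}
\item[(i)] $\phi$ has finitely many fixed points, and one of them, $z_0$, is a symplectically degenerate maximum.
\item[(ii)] Some neighborhood of $z_0$ contains no other periodic point of $\phi$, of any period.
\item[(iii)] The action of $z_0$ is a non-isolated point of the average-action spectrum of $\phi$.
\end{itemize}
\end{thm}

Thus the orbits predicted by Hingston's theorem exist, and every point of every one of them stays at a definite distance from $z_0$. Point (ii) is stronger than the absence of periodic orbits contained in a neighborhood of $z_0$, and it is not a property of the germ of $\phi$ alone. We stress that the theorems of \cite{Hin09, Gin10, Maz13} are stated for more regular maps than ours, which is why we verify (iii) directly. Theorem~\ref{t:main} settles neither the $C^\infty$ case of the question nor the case $d=2$.

We start from an integrable map $\psi$ whose periodic points near $z_0$ lie on the $d$ complex coordinate axes, and we obtain $\phi$ as a limit of conjugates of $\psi$. The conjugacies do not converge to a homeomorphism, and they are built in two stages. The first stage carries a thin wedge, made of a short arc of every small circle in the axes, far from $z_0$. Long orbit segments can be stored there because we create a new, very slow, fixed point. The second stage moves every periodic point of $\psi$ either into the wedge or into a fixed compact set not containing $z_0$. Both stages raise the energy of orbits by winding them on helices that make one turn per iteration. They need two different complex directions normal to the axis, and this is where $d\geq3$ is used.

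The use of successive conjugations goes back to Anosov and Katok \cite{AK70}. Modifications of a flow box that are undone further along the flow are familiar from the plugs of Wilson \cite{Wil66} and Ginzburg \cite{Gin95}. Resonant perturbations that are small only in low regularity were used by Herman \cite{Her83} to destroy invariant curves. We borrow these ideas, but no result from these works.

\subsection{Organization of the paper}
Section~\ref{s:prelim} fixes the conventions, gives a criterion for symplectically degenerate maxima, and describes the integrable map. Section~\ref{s:switch} contains the main technical tool, which turns a conjugacy on and off along a flow box at small cost. The two stages are carried out in Sections~\ref{s:wedge} and~\ref{s:orbits}. In Section~\ref{s:proof} we prove Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prelim}

Throughout the paper $d\geq3$, $\omega=\diff x\wedge\diff y$, and Hamilton's equations are $\dot x=\partial_yF$, $\dot y=-\partial_xF$. The flow of $F$ is denoted by $\varphi_F^\sigma$, and we say that $F$ generates $\varphi_F^1$. We identify a neighborhood of $z_0=0\in\T^{2d}$ with a ball in $\C^d$ via $z=x+iy$. Composition of maps is written as a product, and $[g,h]=ghg^{-1}h^{-1}$. We fix the constants
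\[
\gamma=10^{-2},\qquad \nu=10^{-3},\qquad \alpha=\nu/2,\qquad \eps_j=R^{-j},
\]
where $R^{2\gamma}\geq1000$. We also fix a smooth non-increasing function $\chi$ that equals $1$ on $(-\infty,1]$, is positive on $(1,2)$, and vanishes on $[2,\infty)$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on the running index or scale.

\subsection{Infinite compositions}
A \textbf{Hamiltonian diffeomorphism of class $C^{1,\alpha}$} is a map generated by a continuous path of Hamiltonians in $C^{2,\alpha}(\T^{2d})$. Such maps are $C^{1,\alpha}$ symplectic diffeomorphisms, and they are closed under composition.

We call a sequence of maps $\xi_j$ \textbf{negligible} if they are generated by smooth time-dependent Hamiltonians $F_j$ such that, uniformly in time,
\[
\|F_j\|_{C^2}\lesssim\eps_j^{\nu},\qquad \|F_j\|_{C^3}\lesssim\eps_j^{-1}.
\]

\begin{lem}\label{l:sum}
If $(\xi_j)$ is negligible, then $\xi_n\cdots\xi_{j_1}$ converges in $C^1$, as $n\to\infty$, to a Hamiltonian diffeomorphism of class $C^{1,\alpha}$. The limit tends to the identity in $C^1$ as $j_1\to\infty$.
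\end{lem}

\begin{proof}
By interpolation, $\|F_j\|_{C^{2,\alpha}}\lesssim\eps_j^{\nu(1-\alpha)-\alpha}\leq\eps_j^{\nu/4}$. Run the flow of $F_j$ during the interval $[1-\frac1j,1-\frac1{j+1}]$, with a reparametrization that is stationary near the endpoints. This multiplies the norms by $O(j^2)$. The resulting path of Hamiltonians is continuous in $C^{2,\alpha}$ on $[0,1]$, and it is small if $j_1$ is large.
\end{proof}

We will also use the following standard formula. If $\psi^\sigma$ is the flow of an autonomous Hamiltonian $H$, $\psi=\psi^1$, and $g$ is a symplectic diffeomorphism, then
\begin{equation}\label{e:commutator}
[g,\psi]\ \text{ is generated by }\ V\circ\psi^{\sigma-1},\qquad\text{where } V=H\circ g^{-1}-H.
\end{equation}

\subsection{Symplectically degenerate maxima}
Let $\phi$ be a $C^1$ symplectic germ with an isolated fixed point at $0$ and $\diff\phi(0)=I$. It has a $C^2$ generating function $f$, defined by $f(0)=0$ and
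\[
x_1-x_0=\partial_yf(x_1,y_0),\qquad y_1-y_0=-\partial_xf(x_1,y_0),\qquad (x_1,y_1)=\phi(x_0,y_0).
\]
The critical points of $f$ are the fixed points of $\phi$, and the Hessian of $f$ vanishes at $0$. We say that $0$ is a \textbf{symplectically degenerate maximum} if it is a strict local maximum of $f$. This is the basic instance of the notion, see \cite[Section~3.2]{Maz13}, and the only one that we need.

The homological condition in \cite[Section~3.1]{Maz13} asks that the discrete action
\[
\mathcal A_n=\sum_{j\in\Z_n}\big(\langle y_j,x_j-x_{j+1}\rangle+f(x_{j+1},y_j)\big)
\]
have non-trivial local homology at $0$ in degree $dn+d$ for infinitely many $n$. In our situation this holds for all $n$, although $f$ is only $C^2$. Indeed, the subspaces
\[
V^-=\{y_j=v+x_{j+1}-x_j,\ v\in\R^d\},\qquad V^+=\{y_j=x_j-x_{j+1},\ \textstyle\sum_jx_j=0\}
\]
are complementary, and $\dim V^-=dn+d$. In a small punctured ball, $\mathcal A_n$ is negative on $V^-$ and positive on $V^+$. Hence the projection along $V^+$ shows that a small disc in $V^-$ is non-zero in the local homology.

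\begin{prop}\label{p:criterion}
Let $D\subset\R^{2d}$ be an open ellipsoid centered at $0$. Let $\phi$ be a $C^1$ symplectic diffeomorphism of $\R^{2d}$ that is $C^1$-close to the identity, has $\diff\phi(0)=I$, and has fixed point set $\{0\}\cup(\R^{2d}\setminus D)$. Then $0$ is a symplectically degenerate maximum of either $\phi$ or $\iota\phi\iota$, where $\iota(x,y)=(x,-y)$.
\end{prop}

\begin{proof}
The generating function $f$ is globally defined. It is constant outside $D$, and $0$ is its only critical point in $D$. Therefore $0$ is a strict global maximum or minimum of $f$. The generating function of $\iota\phi\iota$ is $-f\circ\iota$.
\end{proof}

\subsection{The integrable map}\label{s:model}
Choose $a_1,\dots,a_d\in[1,2]$ with pairwise irrational ratios, and set
\[Q(z)=\pi(a_1|z_1|^2+\dots+a_d|z_d|^2).\]
For a small $Q_0>0$, let $H^\flat=h\circ Q$, where $h(0)=0$ and $h'(s)=2s\chi(s/Q_0)$. This function extends by a constant to a $C^2$-small function on $\T^{2d}$. Perturbing it, we obtain a smooth $C^2$-small function $H$ with finitely many critical points, which equals $Q^2$ on $\{Q\leq Q_0\}$ and exceeds $Q_0^2$ elsewhere. Let $\psi^t$ be the flow of $H$, and $\psi=\psi^1$. Since $H$ is $C^2$-small, the fixed points of $\psi$ are the critical points of $H$.

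On $\{Q\leq Q_0\}$, the flow rotates the coordinates with frequencies $2a_1Q,\dots,2a_dQ$. Consequently:
\begin{equation}\label{e:periodic}
\text{an $N$-periodic point in $\{0<Q\leq Q_0\}$ lies on an axis, and has } Q\geq\tfrac1{4N}.
\end{equation}

We introduce coordinates near the first axis. Let $\X=\R\times\R\times\C^{d-1}$, with coordinates $(t,E,w)$ and with the sum of $\diff t\wedge\diff E$ and the standard form of $\C^{d-1}$. For $0<E<Q_0^2$ and $|w|^2<\sqrt E/100$, set
\[
\Psi(t,E,w)=\psi^t(z_1,w),\qquad\text{where $z_1>0$ and $H(z_1,w)=E$.}
\]
The map $\Psi$ is a symplectic immersion. In these coordinates $H=E$ and
\[\psi(t,E,w)=(t+1,E,w).\]
We use the symbol $\psi$ for this translation of $\X$ as well. We have
\begin{equation}\label{e:gluing}
\Psi(t+T(E),E,w)=\Psi(t,E,Uw),\qquad T(E)=\frac1{2a_1\sqrt E},
\end{equation}
where $U$ is a constant diagonal unitary matrix. The map $\Psi$ is injective on each of the regions $\{|t|<T(E)/2\}$ and $\{0<t<T(E)\}$, and we will omit it from the notation.

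On the image of $\Psi$, the first coordinate is strictly the largest in modulus. The analogous regions around the $d$ axes are therefore disjoint. \emph{Every construction below is described near the first axis and performed near all axes simultaneously.}

We say that local coordinates $(t,E,w)$ on a subset of $\T^{2d}$ are \textbf{$(\eps,\varrho)$-controlled} if their Euclidean derivatives satisfy
\[
|D^kt|\lesssim\eps^{-1/2}\varrho^{-k},\qquad |D^kE|\lesssim\eps\varrho^{-k},\qquad |D^kw|\lesssim\varrho^{1-k},\qquad k=1,2,3.
\]
Since $\Psi(c^{-2}t,c^4E,cw)=c\,\Psi(t,E,w)$ for $c>0$, the above coordinates are $(\eps,\eps^{1/4})$-controlled where $E\asymp\eps$, $|t|\leq T(E)$ and $|w|^2\leq\sqrt E/200$.

Finally, we introduce on $\X$ the functions
\[
\|w\|^2=|w|^2+15|w_2|^2,\qquad P_1=\mathrm{Im}(e^{-2\pi it}w_1),\qquad P_2=\mathrm{Im}(e^{-2\pi it}w_2).
\]
For $k=1,2$, the flow of $P_k$ commutes with $\psi$. It translates $e^{-2\pi it}w_k$ in the positive real direction with unit speed. It preserves $t$, the function $E-\pi|w_k|^2$, and the other components of $w$.

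\section{Switching a conjugacy on and off}\label{s:switch}

Fix $\vartheta\in(0,1)$. The data of this section are a scale $\eps\in(0,1)$, an interval $J=(E_*-\Delta,E_*+\Delta)$ with $\Delta\lesssim\eps$, a radius $r>0$, a \textbf{window} $(s,s')$ with $s\geq10$, and a length $\ell\leq(s'-s)/10$. They define the \textbf{zone}
\[
\mathcal Z=\{s<|t|<s',\ E\in J,\ \|w\|<r\}\subset\X.
\]
Let $K_\sigma$, $\sigma\in[0,1]$, be a smooth Hamiltonian on $\X$ supported in the set $\{|E-E_*|\leq\vartheta\Delta,\ \|w\|\leq\vartheta r\}$, and put $\psi_\sigma=\varphi_K^\sigma\psi(\varphi_K^\sigma)^{-1}$. We assume that, on each of the half-spaces $\{\pm t\geq s/2\}$, the function $K_\sigma$ is $1$-periodic in $t$ and $\psi_\sigma=\psi$. This is automatic if $K_\sigma$ is $1$-periodic in $t$ on all of $\X$.

The \textbf{rescaling} of a function $F$ on $\X$ is $\eps^{-1}F(t,\eps p,\sqrt\eps\,u)$. It generates the flow of $F$ in the variables $(t,p,u)$. Let $\theta$ be the supremum over $\sigma$ of the $C^4$ norm of the rescaling of $K_\sigma$, divided by $s'-s$.

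\begin{lem}[Switching]\label{l:switch}
Assume that $\ell$ is large and $\theta$ is small, depending on $\vartheta$ only. Then there is a symplectic diffeomorphism $G=\kappa g$ of $\X$, compactly supported in $\{|t|<s'-1,\ E\in J,\ \|w\|<r\}$, with the following properties.
\begin{itemize}
\item[(i)] The map $g$ is a composition of forward flows of Hamiltonians $S(t)K_\sigma$ with $S\geq0$, and $\kappa$ is supported in $\mathcal Z$. If the path $\varphi_K^\sigma(x)$ stays in $\{|t|\leq s\}$, then $G(x)=\varphi_K^1(x)$.
\item[(ii)] $G\psi G^{-1}=\xi\psi_1$, where $\xi$ is generated by a Hamiltonian $F$ supported in $\mathcal Z$, and $\xi\psi$ has no fixed points.
\item[(iii)] Suppose that $\mathcal Z$ is symplectically embedded in $\T^{2d}$ with $(\eps,\varrho)$-controlled coordinates, where $\sqrt\eps\leq\varrho\leq1$. Then, on the torus,
\[
\|F\|_{C^k}\lesssim\Delta\lambda_1^k+\eps\theta\lambda_2^k,\qquad k\leq3,
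\]
where
\[
\lambda_1=\max\Big\{\frac{\eps^{-1/2}}{\ell\varrho},\frac{\eps}{\Delta\varrho},\frac1r\Big\},\qquad
\lambda_2=\max\Big\{\frac{\ell\eps}{\Delta\varrho},\frac{\Delta\eps^{-3/2}}{\ell\varrho},\frac1{\sqrt\eps}\Big\}.
\]
\end{itemize}
\end{lem}

The map $g$ spreads the flow of $K$ over the window in many small steps. These steps oscillate at unit scale in $t$, which is a very short distance in the torus. The role of $\kappa$ is to stretch this distance.

\begin{proof}
\emph{Step 1: the map $\kappa$.} Choose $\vartheta'\in(\vartheta,1)$ and $X_0>0$ with $X_0^2+\vartheta^2<\vartheta'^2$. Let $\chi_1$ be a smooth function supported in $(-\infty,1)$ and equal to $1$ on $(-\infty,\vartheta'^2]$. Take a maximal family of disjoint intervals of length $2\ell$ in $(s+2,s'-2)$, together with their mirror images under $t\mapsto-t$. For such an interval, with center $t_*$, put
\[X=(t-t_*)/\ell,\qquad Y=(E-E_*)/\Delta,\]
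and call $\{|X|\leq X_0\}$ its core. Let $\kappa$ be generated by the sum, over all these intervals, of the Hamiltonians
\[
\tfrac\pi4\,\ell\Delta\,(X^2+Y^2)\,\chi_1(X^2+Y^2)\,\chi_1(\|w\|^2/r^2).
\]
Their flows preserve $X^2+Y^2$ and $\|w\|$. On the set $\{X^2+Y^2<\vartheta'^2,\ \|w\|<\vartheta'r\}$, the map $\kappa$ is the quarter turn $(X,Y,w)\mapsto(Y,-X,w)$. Over each interval,
\begin{equation}\label{e:kappa}
E\circ\kappa^{-1}-E=\Delta\cdot V_0(X,Y,w/r),
\end{equation}
where $V_0$ is a fixed smooth function with compact support.

\emph{Step 2: the map $g$.} Choose positive times $s_1<\dots<s_N$, at mutual distance at least $10$, such that each interval $[s_n-5,s_n+5]$ lies in a core. Since $\ell$ is large, we can take $N\asymp s'-s$. Let $g_n$ be the flow of $\chi(|t|-s_n+1)K_\sigma$ from time $\sigma_n=(N-n)/N$ to time $\sigma_{n-1}$, and set $g=g_1\cdots g_N$. Point (i) is clear.

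After reparametrization to unit time, $g_n$ is generated by a Hamiltonian $K^n$ whose rescaling has $C^4$ norm $O(\theta)$. Its flow $g_n^\sigma$ has bounded derivatives up to order three in the variables $(t,p,u)$, and it changes $t$ by less than $1/10$. The map $g_n$ agrees with the corresponding piece of the flow of $K$ on $\{|t|\leq s_n-1\}$, and it is the identity on $\{|t|\geq s_n+1\}$. It follows that
\[
g_n\psi_{\sigma_n}g_n^{-1}=c_n\psi_{\sigma_{n-1}},
\]
where $c_n$ equals $[g_n,\psi]$ on the set $\{||t|-s_n|\leq4\}$ and is the identity elsewhere. On that set, the isotopy $[g_n^\sigma,\psi]$ has the Hamiltonian
\[
L_n=K^n-K^n\circ g_n^\sigma\circ\psi^{-1}\circ(g_n^\sigma)^{-1}.
\]
This function vanishes near $|t|=s_n+4$, where $K^n=0$, and near $|t|=s_n-4$, where $K^n$ is $1$-periodic. We extend it by zero, so that it generates $c_n$. Its rescaling has $C^3$ norm $O(\theta)$.

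The support of $c_n$ is disjoint from those of $g_1,\dots,g_{n-1}$. Hence $g\psi g^{-1}=c\psi_1$, where $c=c_1\cdots c_N$ is generated by $L=\sum_nL_n$. The map $\psi_1\psi^{-1}$ is supported away from $\mathcal Z$. We obtain $G\psi G^{-1}=\xi\psi_1$ with
\[
\xi=(\kappa c\kappa^{-1})\,[\kappa,\psi].
\]
The map $\xi\psi$ is conjugate to $c\psi$, which strictly increases $t$. This proves (ii).

\emph{Step 3: the estimates.} The derivatives of order $k$ of $X$, $Y$ and $w/r$ are $O(\lambda_1^k)$. By \eqref{e:commutator} and \eqref{e:kappa}, the map $[\kappa,\psi]$ is generated by a Hamiltonian with $C^k$ norm $O(\Delta\lambda_1^k)$.

The map $\kappa c\kappa^{-1}$ is generated by $L\circ\kappa^{-1}$. The support of $L$ lies in the sets where $\kappa$ is a quarter turn, and there
\[
t\circ\kappa^{-1}=t_*-\ell Y,\qquad p\circ\kappa^{-1}=(E_*+\Delta X)/\eps,\qquad u\circ\kappa^{-1}=w/\sqrt\eps.
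\]
The derivatives of order $k$ of these functions are $O(\lambda_2^k)$. Hence $\|L\circ\kappa^{-1}\|_{C^k}\lesssim\eps\theta\lambda_2^k$. We obtain $F$ by concatenating the two Hamiltonians.
\end{proof}

\section{Moving a wedge away from the fixed point}\label{s:wedge}

Set
\[
\eta_j=\eps_j^{1+\nu},\qquad \tau_j=\eps_j^{-1/2+\gamma},\qquad t_j=\eps_j^{-1/2}/200.
\]
In this section $j\geq j_0$, where $j_0$ is a fixed large integer. Near each axis we consider the \textbf{wedge}
\[
\{0<E<\eta_{j_0},\ \ |t|\leq E^{-1/2+2\gamma},\ \ \|w\|^2\leq2E\},
\]
and we denote by $\W\subset\T^{2d}$ the union of the $d$ wedges. Its closure contains $z_0$.

\begin{prop}\label{p:wedge}
There are smooth symplectic diffeomorphisms $A_n$, $n\geq j_0$, supported in $\{0<Q<Q_0\}$, and a set $\Sigma\subset\T^{2d}\setminus\{z_0\}$ of $d$ points, with the following properties.
\begin{itemize}
\item[(i)] On every compact subset of $\T^{2d}\setminus\{z_0\}$, the sequence $A_n$ is eventually constant. We denote its limit by $A:\T^{2d}\setminus\{z_0\}\to\T^{2d}\setminus\{z_0\}$.
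\item[(ii)] $A_n\psi A_n^{-1}=\xi_n\cdots\xi_{j_0}\,b_n\cdots b_{j_0}\,\psi$, where $(\xi_j)$ and $(b_j)$ are negligible. The supports of the $\xi_j$ are pairwise disjoint, avoid $\Sigma$, and lie where $H\asymp\eps_j$. The map $\xi_j\psi$ has no fixed point in the support of $\xi_j$. The supports of the $b_j$ avoid $z_0$ and shrink to $\Sigma$.
\item[(iii)] The set $A(\W)$ is bounded away from $z_0$ and avoids $\Sigma$. If $x\in\W$ tends to $z_0$, then $A(x)$ tends to $\Sigma$. On the image of the part of $\W$ where $E\asymp\eps$, the coordinates $(t,E,w)\circ A^{-1}$ are $(\eps,\eps^{1/4+\gamma})$-controlled.
\end{itemize}
\end{prop}

The maps $A_n$ are made of two kinds of factors. The first kind raises the energy. The second kind compresses time, so that a long orbit segment fits in the short flow box available at higher energy.

\subsection{Raising the energy}
Let $I=E-\pi|w_2|^2$, which Poisson commutes with $P_2$. Put
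\[
\zeta_j=\sqrt{\eps_j}\,\chi(I/\eps_j),\qquad
\Gamma_j=\varphi^1_{\zeta_jP_2},\qquad \Theta_j=\varphi_{P_2}^{\sqrt{\eps_j}}.
\]
The maps $\Gamma_j$ and $\Theta_j$ of $\X$ commute with $\psi$. We consider the subsets
\[
\mathcal H=\{E>0,\ \|w\|^2\leq2E\},\qquad
\mathcal N_j=\{|E|\leq\eps_j/100,\ |w|^2\leq\eps_j/100\}.
\]
On $\mathcal H$ we have $E/2\leq I\leq E$. On $\mathcal N_j$ we have $\Gamma_j=\Theta_j$, and
\begin{equation}\label{e:helix}
\Theta_j(\mathcal N_j)\subset\{2\eps_j\leq E\leq4\eps_j,\ |w|^2\leq2\eps_j\}.
\end{equation}

Let $\chi_j^*$ be a fixed smooth function of $(E/\eps_j,w/\sqrt{\eps_j})$ that equals $1$ near
\[
\mathcal R_j=\{\eps_{j+1}/400\leq E\leq12\eps_j,\ |w|^2\leq12\eps_j\}
\]
and is supported in $\{\eps_{j+1}/500<E<13\eps_j,\ |w|^2<13\eps_j\}$. We set
\[
K_j=\chi^*_j\,(\zeta_j-\zeta_{j+1})\,P_2.
\]
The rescaling of $K_j$ at scale $\eps_j$ does not depend on $j$. It is $1$-periodic in $t$ and compactly supported in the other variables.

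\begin{lem}\label{l:lift}
For $x\in\mathcal H\cup\mathcal N_{j+1}$ we have $\varphi^1_{K_j}(\Gamma_{j+1}x)=\Gamma_jx$. Along the path $\varphi^\sigma_{K_j}(\Gamma_{j+1}x)$, the coordinate $t$ differs from $t(x)$ by $O(1)$.
\end{lem}

\begin{proof}
Let $x_\sigma$ be the image of $x$ under the time-1 map of $((1-\sigma)\zeta_{j+1}+\sigma\zeta_j)P_2$. This is the orbit of the Hamiltonian $(\zeta_j-\zeta_{j+1})P_2$ from $\Gamma_{j+1}x$ to $\Gamma_jx$. If $I(x)\geq2\eps_j$, then $x$ is fixed by all the flows involved. Assume $I(x)<2\eps_j$. It suffices to show that $x_\sigma\in\mathcal R_j$.

In passing from $x$ to $x_\sigma$, the function $I$ and the components of $w$ other than $w_2$ do not change. The quantity $e^{-2\pi it}w_2$ is translated by a real number between $\zeta_{j+1}$ and $\zeta_j$. Since $E(x)\leq4\eps_j$, $|w(x)|^2\leq8\eps_j$ and $|w_2(x)|^2\leq\eps_j/2$, we get $|w_2|^2\leq3\eps_j$ at $x_\sigma$. This gives the upper bounds in the definition of $\mathcal R_j$. The change of $t$ is $O(\eps_j^{-1/2}|P_2(x)|)=O(1)$.

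If $x\in\mathcal N_{j+1}$, then $|w_2|\geq0.9\sqrt{\eps_{j+1}}$ at $x_\sigma$, and so $E(x_\sigma)\geq2\eps_{j+1}$. If $x\in\mathcal H\setminus\mathcal N_{j+1}$, then $E(x)>\eps_{j+1}/200$, and so $E(x_\sigma)\geq I(x)>\eps_{j+1}/400$.
\end{proof}

\subsection{Compressing time}
Put $R_1=\tau_{j+1}/\tau_j$, $R_2=\eta_j/\eta_{j+1}$ and $\Lambda=\sqrt{R_1R_2}$. These numbers do not depend on $j$, and $R_2\geq1000R_1^2$.

\begin{lem}\label{l:template}
There is a Hamiltonian isotopy $\Phi_\sigma$, $\sigma\in[0,1]$, of the $(X,Y)$-plane such that:
\begin{itemize}
\item[(i)] its Hamiltonian $m_\sigma$ is supported in $\{|Y|<1\}$, and is independent of $X$ on each of the half-planes $\{\pm X\geq1\}$;
\item[(ii)] $|X\circ\Phi_\sigma|\leq|X|+1$ everywhere, and $Y\circ\Phi_\sigma^{-1}=Y$ on $\{|X|\geq2\}$;
\item[(iii)] $\Phi_1(X,Y)=(X/\Lambda,\Lambda Y)$ on the rectangle $\{|X|\leq4R_1,\ |Y|\leq2/R_2\}$.
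\end{itemize}
\end{lem}

\begin{proof}
Choose a smooth odd function $k$ with $0\leq k'\leq8R_1-1$, such that $k(X)=(8R_1-1)X$ for $|X|\leq1/2$ and $k'=0$ for $|X|\geq1$. The inverses of the maps $X\mapsto X+\sigma k(X)$ form an isotopy of the line, with vector field $v_\sigma=-k/(1+\sigma k')$. This field points towards $0$, and $|v_\sigma|\leq8R_1$.

Since $R_2\geq1000R_1^2$, there is a smooth function $\mu$ supported in $(-1,1)$ with $\mu(Y)=Y$ for $|Y|\leq16R_1/R_2$ and $\mu'\geq-1/(8R_1)$. Consider the Hamiltonian $v_\sigma(X)\mu(Y)$. Along its flow, $|X|$ grows with speed at most $1$. An orbit that ends in $\{|X|\geq2\}$ has therefore stayed in $\{|X|\geq1\}$, where $Y$ is constant.

The cotangent lift of our isotopy of the line multiplies $Y$ by at most $8R_1$. Hence, on the rectangle in (iii), the flow coincides with this lift, and its time-1 map is $(X,Y)\mapsto(X/8R_1,8R_1Y)$. We follow it by the linear squeeze of factor $\Lambda/8R_1\geq1$. During the squeeze the rectangle stays in $[-\frac12,\frac12]^2$, so we can cut off its Hamiltonian inside $(-1,1)^2$. A smooth concatenation of the two isotopies has the required properties.
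\end{proof}

Write $\chi_j=\chi(200|w|^2/\eps_j)$. Let $D_j^\sigma$ be the flow on $\X$ of the Hamiltonian
\[
M_{j,\sigma}=\tau_j\eta_j\,\chi_j\,m_{\sigma\chi_j}(t/\tau_j,E/\eta_j),
\]
and let $D_j=D_j^1$. This flow is supported in $\mathcal N_j\cap\{|E|<\eta_j\}$. It preserves $|w|$, acts by $\Phi_{\sigma\chi_j}$ on $(t/\tau_j,E/\eta_j)$, and fixes $w$ when $|w|^2<\eps_j/200$. Define
\[
\mathcal L(t,E,w)=(t/\Lambda,\Lambda E,w),\qquad
\mathcal C_j=\{|t|\leq4\tau_j,\ |E|\leq2\eta_j,\ |w|^2\leq\eps_j/100\}.
\]
We have $\mathcal C_j\subset\mathcal N_j$, and Lemma~\ref{l:template}(iii) gives
\begin{equation}\label{e:linear}
D_j=\mathcal L\ \text{ on }\mathcal C_{j+1},\qquad \mathcal L(\mathcal C_{j+1})\subset\mathcal C_j.
\end{equation}
By Lemma~\ref{l:template}(ii), $E\circ(D_j^\sigma)^{-1}=E$ on $\{|t|\geq2\tau_j\}$. Thus $D_j^\sigma\psi(D_j^\sigma)^{-1}=\psi$ on $\{|t|\geq2\tau_j+1\}$. Moreover,
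\begin{equation}\label{e:V}
E\circ D_j^{-1}-E=\eta_j\,V_1(t/\tau_j,E/\eta_j,w/\sqrt{\eps_j})
\end{equation}
for a fixed smooth function $V_1$ with compact support. The Hamiltonian of $[D_j,\psi]$ given by \eqref{e:commutator} is supported in $\mathcal C_j$.

By the choice of $\Lambda$, the sides of $\mathcal L^{j-j_0}(\mathcal C_j)$ in the directions $t$ and $E$ are both comparable to
\[
\varrho_j=\sqrt{\tau_j\eta_j}=\eps_j^{1/4+(\gamma+\nu)/2}\geq\eps_j^{1/4+\gamma}.
\]

\subsection{Proof of Proposition~\ref{p:wedge}}
For each $j$ we apply Lemma~\ref{l:switch} twice, with
\[
\eps=\eps_j,\quad J=(\eps_{j+1}/600,14\eps_j),\quad r=\eps_j^{1/2-\nu},\quad \ell=\eps_j^{-1/4-\nu},\quad\varrho=\eps_j^{1/4}.
\]
The first time we take the Hamiltonian $M_j\circ\Theta_j^{-1}$ and the window $(t_j,2t_j)$. The second time we take $K_j$ and the window $(3t_j,4t_j)$. We call the resulting maps $G_j'$ and $G_j''$.

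Let us check the hypotheses. By \eqref{e:helix}, the support conditions hold with a $\vartheta$ that depends only on $R$. The periodicity conditions hold because $\Theta_j$ preserves $t$ and commutes with $\psi$, and because $\tau_j/t_j\to0$. In the rescaled variables $\Theta_j$ does not depend on $j$, so the rescaling of $M_j\circ\Theta_j^{-1}$ has $C^4$ norm $O(\tau_j\eps_j^{-3\nu})$. In both cases $\theta\lesssim\eps_j^{\gamma-3\nu}$. Finally $5t_j<T(E)/2$ for $E\in J$, so that $G_j'$ and $G_j''$ define diffeomorphisms of the torus. We set
\[
A_n=G_{j_0}'G_{j_0}''\cdots G_n'G_n''.
\]
Point (i) holds because the $j$-th pair of factors is supported where $H\asymp\eps_j$.

We claim that
\begin{equation}\label{e:step}
G_j'G_j''(\Gamma_{j+1}x)=\Gamma_j(D_jx)\qquad\text{if }x\in\mathcal H\cup\mathcal N_{j+1}\text{ and }|t(x)|\leq4\tau_{j+1}.
\end{equation}
Indeed, Lemmas~\ref{l:lift} and~\ref{l:switch}(i) give $G_j''(\Gamma_{j+1}x)=\Gamma_jx$. Since $\Gamma_j=\Theta_j$ on the support of $D_j^\sigma$, the flow of $M_j\circ\Theta_j^{-1}$ is $\Gamma_jD_j^\sigma\Gamma_j^{-1}$. The orbit of $\Gamma_jx$ under this flow has $|t|\leq4\tau_{j+1}+\tau_j+O(1)<t_j$. Thus Lemma~\ref{l:switch}(i) applies again, and gives \eqref{e:step}.

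Iterating \eqref{e:step} and using \eqref{e:linear}, we get
\begin{equation}\label{e:rigid}
A_{j-1}\Theta_j=\Theta_{j_0}\mathcal L^{j-j_0}\quad\text{on }\mathcal C_j,
\end{equation}
where $A_{j_0-1}$ is the identity. By \eqref{e:helix}, the map $\Theta_{j_0}$ is a fixed smooth chart of the torus, defined near $\mathcal C_{j_0}$, and it sends $\mathcal C_{j_0}$ into $\{H\geq2\eps_{j_0}\}$. We let $\Sigma$ consist of the points $\Theta_{j_0}(0,0,0)$, one for each axis.

\emph{Proof of} (ii). Let $\xi_j$ be the product of the two maps provided by Lemma~\ref{l:switch}(ii). It is supported in $\{t_j<|t|<4t_j\}$. These sets are pairwise disjoint, and the $j$-th one is disjoint from the support of $A_{j-1}$. Likewise, the second of the two maps commutes with $G_j'$. Hence
\[
A_j\psi A_j^{-1}=\xi_j\,b_j\,A_{j-1}\psi A_{j-1}^{-1},\qquad
b_j=(A_{j-1}\Theta_j)\,[D_j,\psi]\,(A_{j-1}\Theta_j)^{-1}.
\]
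By \eqref{e:rigid}, the map $b_j$ is supported in $\Theta_{j_0}\mathcal L^{j-j_0}(\mathcal C_j)$. These sets shrink to $\Sigma$. They lie in $\{|t|<t_{j_0}\}$, so every $b_j$ commutes with every $\xi_{j'}$. This gives the formula in (ii). The assertion on fixed points follows from Lemma~\ref{l:switch}(ii).

By \eqref{e:commutator}, \eqref{e:V} and \eqref{e:rigid}, the map $b_j$ has a Hamiltonian with $C^k$ norm
\[
\lesssim\eta_j\,\min\{\varrho_j,\sqrt{\eps_j}\}^{-k}=\eps_j^{1+\nu-k/2}.
\]
Thus $(b_j)$ is negligible. In Lemma~\ref{l:switch}(iii) we have $\lambda_1\asymp\eps_j^{-1/2+\nu}$ and $\lambda_2\asymp\eps_j^{-1/2-\nu}$. The Hamiltonian of $\xi_j$ therefore has $C^2$ norm $O(\eps_j^{2\nu}+\eps_j^{\gamma-5\nu})$ and $C^3$ norm $O(\eps_j^{-1/2})$. Thus $(\xi_j)$ is negligible too.

\emph{Proof of} (iii). Let $x\in\W$, and choose $j$ with $\eta_{j+1}<E(x)\leq\eta_j$. Since $j_0$ is large, $|t(x)|<\tau_j$ and $|w(x)|^2<\eps_j/200$. Hence $D_jx\in\mathcal C_j$, while $D_{j'}x=x$ for $j'>j$. For large $n$ we also have $\Gamma_{n+1}x=x$. Applying \eqref{e:step} for the indices $n,\dots,j$, and then \eqref{e:rigid}, we obtain
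\[
A(x)=\Theta_{j_0}\mathcal L^{j-j_0}D_j(x).
\]
This point lies in $\Theta_{j_0}\mathcal L^{j-j_0}(\mathcal C_j)$. It is not in $\Sigma$, because $D_j$ fixes the origin of $\X$. Near $x$, the map $D_j$ acts by the fixed diffeomorphism $\Phi_1$ on $(t/\tau_j,E/\eta_j)$ and does not change $w$. The derivatives of order $k$ of $t\circ A^{-1}$, $E\circ A^{-1}$ and $w\circ A^{-1}$ are therefore $O(\tau_j\varrho_j^{-k})$, $O(\eta_j\varrho_j^{-k})$ and $O(1)$ respectively. Since $\tau_j\leq E(x)^{-1/2}$, $\eta_j\asymp E(x)$ and $\varrho_j\geq E(x)^{1/4+\gamma}$, the proof is complete. \qed

\section{Moving the periodic points into the wedge}\label{s:orbits}

The wedge contains only a small fraction of each periodic orbit. We now raise the energy of all the remaining points. The conjugacy that does this extends around almost the whole circle, but it is switched on and off inside the wedge. Set $E_l=l^{-1/(3\gamma)}$, so that
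\begin{equation}\label{e:gaps}
E_{l-1}-E_l\asymp E_l^{1+3\gamma},\qquad T(E_l)-T(E_{l-1})\asymp E_l^{-1/2+3\gamma}.
\end{equation}
In this section $l\geq l_0$, where $l_0$ is a fixed integer that is large compared with all previous choices.

\begin{prop}\label{p:orbits}
There are smooth symplectic diffeomorphisms $B_m$, $m\geq l_0$, supported in $\{0<Q<Q_0\}$ and eventually constant on every compact subset of $\T^{2d}\setminus\{z_0\}$, with the following properties.
\begin{itemize}
\item[(i)] $B_m\psi B_m^{-1}=\xi_m'\cdots\xi'_{l_0}\psi$. The maps $\xi_l'$ are generated by Hamiltonians $F_l$ with pairwise disjoint supports, contained in the part of $\W$ where $E\asymp E_l$, and
\[
\|F_l\circ A^{-1}\|_{C^2}\lesssim E_l^{3\gamma},\qquad \|F_l\circ A^{-1}\|_{C^3}\lesssim E_l^{-1}.
\]
\item[(ii)] If $x$ lies on an axis and $H(x)\geq E_m$, then $B_m(x)\in\W\cup\{H\geq E_{l_0}\}$.
\end{itemize}
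\end{prop}

\begin{proof}
On the region $\{0<t<T(E)\}$ we use the symplectic coordinates $(t',E,w)$, where $t'=t-T(E)/2$. The map $\psi$ is still the unit translation. Choose smooth functions $\beta_l:\R\to[0,1]$ that equal $1$ on $[E_l,E_{l-1}]$, are supported in $(E_{l+1},E_{l-2})$, and satisfy $|\beta_l^{(k)}|\lesssim E_l^{-k(1+3\gamma)}$. Put
\[
K_l'=\sqrt{E_l}\;\beta_l(E)\,\chi(2\|w\|^2/E_l)\,P_1(t',w),\qquad s_l=T(E_{l-5})/2.
\]
We apply Lemma~\ref{l:switch} to $K_l'$, in the coordinates $(t',E,w)$, with the window $(s_l,s_{l+1})$ and
\[
\eps=E_l,\qquad J=(E_{l+2},E_{l-3}),\qquad r^2=\tfrac32E_l,\qquad \ell=E_l^{-1/3},\qquad\vartheta=0.9.
\]
The rescaling of $K_l'$ has $C^4$ norm $O(\eps^{-12\gamma})$, so \eqref{e:gaps} gives $\theta\lesssim\eps^{1/2-15\gamma}$. Since $s_{l+1}<T(E)/2$ for $E\in J$, the resulting map $G_l=\kappa_lg_l$ is a diffeomorphism of the torus. We set
\[B_m=G_{l_0}\cdots G_m.\]

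\emph{Proof of} (i). We have $G_l\psi G_l^{-1}=\xi_l'\psi$, where $\xi_l'$ is supported in the $l$-th zone. The zones are pairwise disjoint, and the $l$-th one is disjoint from the support of $B_{l-1}$. The product formula follows by induction.

On the $l$-th zone we have $\|w\|^2<2E$ and, by \eqref{e:gaps},
\[
0<T(E)/2-|t'|\lesssim E^{-1/2+3\gamma}.
\]
In view of \eqref{e:gluing}, the zone lies in $\W$. On its two components, the present coordinates differ from those of the wedge by a shift $\pm T(E)/2$ of the time and by a constant unitary change of $w$. By Proposition~\ref{p:wedge}(iii), the map $A$ embeds the zone with $(\eps,\eps^{1/4+\gamma})$-controlled coordinates. In Lemma~\ref{l:switch}(iii) we then have
\[
\Delta\asymp\eps^{1+3\gamma},\qquad\lambda_1\asymp\eps^{-1/2},\qquad\lambda_2\asymp\eps^{-7/12-4\gamma}.
\]
Therefore
\[
\|F_l\circ A^{-1}\|_{C^2}\lesssim\eps^{3\gamma}+\eps^{1/3-23\gamma},\qquad
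\|F_l\circ A^{-1}\|_{C^3}\lesssim\eps^{-1/2+3\gamma}+\eps^{-1/4-27\gamma}.
\]
Since $\gamma=10^{-2}$, this proves (i).

\emph{Proof of} (ii). Consider the helicoid
\[
\mathcal S=\{w=(\rho e^{2\pi it'},0,\dots,0)\ :\ \rho\geq0,\ \pi\rho^2<E\},
\]
which contains the axis $\{w=0\}$. The function $P_1(t',w)$ vanishes on $\mathcal S$. Hence, for $S\geq0$, the Hamiltonian vector field of $S(t')K_l'$ is a non-negative multiple of that of $P_1$ along $\mathcal S$. Its forward flow maps $\mathcal S$ into itself, preserves $t'$, and does not decrease $E$.

Moreover, $\varphi^1_{K_l'}$ maps $\mathcal S\cap\{E\geq E_l\}$ into $\{E\geq E_{l-1}\}$. Otherwise $E$ would stay in $[E_l,E_{l-1})$ along some orbit in $\mathcal S$. On that orbit $\dot\rho=\sqrt{E_l}$, so at its end $E>\pi\rho^2\geq\pi E_l>E_{l-1}$, which is absurd.

Now let $x$ be as in (ii). If $H(x)\geq E_{l_0-3}$, then $B_m(x)=x$ and we are done. Otherwise, write $x=(t',H(x),0)$ with $|t'|\leq T(H(x))/2$. Let $l\geq l_0$ be the smallest index such that $|t'|\leq s_l$, and put $y=G_l\cdots G_m(x)$, with $y=x$ if $l>m$. By Lemma~\ref{l:switch}(i), each of these factors acts as the time-1 map of its Hamiltonian. Thus $y\in\mathcal S$ has the same coordinate $t'$ as $x$, and $E(y)\geq E_{l-1}$.

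If $l=l_0$, then $B_m(x)=y$ lies in $\{H\geq E_{l_0}\}$. Assume $l>l_0$. Every point of $\mathcal S$ with $E\geq E_{l-1}$ and $s_{l-1}<|t'|\leq T(E)/2$ satisfies $E<E_{l-6}$ and
\[
T(E)/2-|t'|\leq\big(T(E_{l-1})-T(E_{l-6})\big)/2\lesssim E^{-1/2+3\gamma}.
\]
Such a point belongs to $\W$. This applies to both $y$ and $g_{l-1}(y)$. The map $\kappa_{l-1}$ is supported in $\W\cap\{|t'|>s_{l-1}\}$, and the factors of smaller index are supported in $\{|t'|<s_{l-1}\}$. Hence $B_m(x)$ is either $y$ or $\kappa_{l-1}g_{l-1}(y)$, and it lies in $\W$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{The limit map}
Let $\hat\xi_l$ be generated by $F_l\circ A^{-1}$, extended by zero. From now on, $n$ is always taken large with respect to $m$. By Propositions~\ref{p:wedge} and~\ref{p:orbits},
\[
\phi_{m,n}:=(A_nB_m)\,\psi\,(A_nB_m)^{-1}
=\hat\xi_m\cdots\hat\xi_{l_0}\ \xi_n\cdots\xi_{j_0}\ b_n\cdots b_{j_0}\ \psi.
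\]
The Hamiltonians $F_l\circ A^{-1}$ have disjoint supports. Hence the products of the $\hat\xi_l$ over the indices $l$ with $\eps_{j+1}<E_l\leq\eps_j$ form a negligible sequence. By Lemma~\ref{l:sum}, the maps $\phi_{m,n}$ converge in $C^1$ to a Hamiltonian diffeomorphism of class $C^{1,\alpha}$,
\[
\phi=\hat\xi\,\xi\,b\,\psi,
\]
where $\hat\xi$, $\xi$ and $b$ denote the three infinite products.

The supports of the factors of $\xi$ accumulate only at $z_0$, and those of the factors of $\hat\xi$ and $b$ only at $\Sigma$. The maps $\hat\xi$ and $\xi$ fix $\Sigma$. Therefore:
\begin{equation}\label{e:stationary}
\text{if $x\neq z_0$ and $\phi(x)\notin\Sigma$, then $\phi=\phi_{m,n}$ near $x$ for all large $m$ and $n$.}
\end{equation}
In particular, $\phi$ is smooth outside $d+1$ points.

\subsection{The fixed points}
By \eqref{e:stationary}, a fixed point of $\phi$ outside $\Sigma\cup\{z_0\}$ is the image under some $A_nB_m$ of a critical point of $H$. The maps $A_nB_m$ fix these critical points. Thus $\phi$ has finitely many fixed points.

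The maps $\hat\xi$ and $b$ are the identity near $z_0$. For any $j_1\geq j_0$, the germ of $\phi$ at $z_0$ is therefore that of
\[
\phi^\flat=\Big(\prod_{j\geq j_1}\xi_j\Big)\,\varphi^1_{H^\flat}.
\]
By Lemma~\ref{l:sum}, $\phi^\flat$ is $C^1$-close to the identity if $j_1$ is large, and $\diff\phi^\flat(z_0)=I$. By Proposition~\ref{p:wedge}(ii), it has no fixed point in the supports of the $\xi_j$. Its fixed points are thus $z_0$ and the points outside $\{Q<2Q_0\}$. Proposition~\ref{p:criterion} shows that $z_0$ is a symplectically degenerate maximum of $\phi$ or of $\iota\phi\iota$. All the other assertions of Theorem~\ref{t:main} are invariant under conjugation by $\iota$, so it suffices to prove them for $\phi$. This establishes Theorem~\ref{t:main}(i).

\subsection{The periodic points}
By Proposition~\ref{p:wedge}(i) and (iii), the set
\[
\mathcal K=A(\W)\cup A(\{H\geq E_{l_0}\})
\]
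is bounded away from $z_0$. Let $O$ be a periodic orbit of $\phi$, of period $N$, that avoids $\Sigma\cup\{z_0\}$. We claim that $O\subset\mathcal K$.

By \eqref{e:stationary}, $O$ is an orbit of $\phi_{m,n}$ for all large $m$ and $n$. Hence $O'=(A_nB_m)^{-1}(O)$ is an $N$-periodic orbit of $\psi$ other than $\{z_0\}$. By \eqref{e:periodic}, it lies in a compact set $\{H\geq c\}$, where $c>0$ depends only on $N$. We first fix $m$ so large that $E_m\leq c$, and then $n$ so large that $A_n=A$ on $B_m(\{H\geq c\})$.

If $O'$ lies outside $\{Q\leq Q_0\}$, then $B_m(O')=O'\subset\{H\geq E_{l_0}\}$. Otherwise $O'$ lies on an axis, and Proposition~\ref{p:orbits}(ii) gives $B_m(O')\subset\W\cup\{H\geq E_{l_0}\}$. In both cases $O=A(B_m(O'))\subset\mathcal K$, as claimed.

The periodic orbits that meet $\Sigma$ form a finite set not containing $z_0$. This proves Theorem~\ref{t:main}(ii).

\subsection{The average-action spectrum}
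All our Hamiltonian isotopies preserve the ellipsoid $\{Q<Q_0\}$, so the periodic orbits inside it are contractible. Let $\lambda=\frac12(x\,\diff y-y\,\diff x)$. For a symplectic diffeomorphism $g$ of the ellipsoid that fixes $z_0$, define $S_g$ by $\diff S_g=g^*\lambda-\lambda$ and $S_g(z_0)=0$. Up to a sign convention, the mean of $S_g$ over a periodic orbit is the average action of that orbit minus the action of $z_0$. This mean is invariant under symplectic conjugacies fixing $z_0$. Since $H$ is homogeneous of degree four on the ellipsoid, $S_\psi=-H$.

Let $E\in(0,Q_0^2)$ be such that $T(E)$ is rational, and let $O'$ be a periodic orbit of $\psi$ of energy $E$ on the first axis. The set $O=A_nB_m(O')$ does not depend on $m$ and $n$ once they are large. It is a periodic orbit of $\phi_{m,n}$, over which $S_{\phi_{m,n}}$ has mean $-E$. By $C^1$ convergence, $O$ is a periodic orbit of $\phi$, over which $S_\phi$ has mean $-E$. Such values of $E$ accumulate at $0$. This proves Theorem~\ref{t:main}(iii). \qed

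\begin{rem}
The exponent $\alpha$ has not been optimized, but the construction does not give a $C^2$ diffeomorphism. For instance, the Hamiltonians of the maps $b_j$ have third derivatives of size $\eps_j^{\nu-1/2}$.
\end{rem}

\begin{thebibliography}{BSWX26}

\bibitem[AK70]{AK70}
D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem[BSWX26]{BSWX26}
S.~Bai, E.~Shelukhin, N.~Wilkins, and G.~Xu, \emph{Quantum Steenrod powers and Hamiltonian maps}, arXiv:2607.25960, 2026.

\bibitem[CZ84]{CZ84}
C.~Conley and E.~Zehnder, \emph{Subharmonic solutions and Morse theory}, Phys. A \textbf{124} (1984), 649--657.

\bibitem[FH03]{FH03}
J.~Franks and M.~Handel, \emph{Periodic points of Hamiltonian surface diffeomorphisms}, Geom. Topol. \textbf{7} (2003), 713--756.

\bibitem[GG15]{GG15}
V.~L. Ginzburg and B.~Z. G\"urel, \emph{The Conley conjecture and beyond}, Arnold Math. J. \textbf{1} (2015), 299--337.

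\bibitem[Gin95]{Gin95}
V.~L. Ginzburg, \emph{An embedding $S^{2n-1}\to\R^{2n}$, $2n-1\geq7$, whose Hamiltonian flow has no periodic trajectories}, Int. Math. Res. Not. (1995), no.~2.

\bibitem[Gin10]{Gin10}
V.~L. Ginzburg, \emph{The Conley conjecture}, Ann. of Math. \textbf{172} (2010), 1127--1180.

\bibitem[Her83]{Her83}
M.~R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau. Vol.~1}, Ast\'erisque \textbf{103--104} (1983).

\bibitem[Hin09]{Hin09}
N.~Hingston, \emph{Subharmonic solutions of Hamiltonian equations on tori}, Ann. of Math. \textbf{170} (2009), 529--560.

\bibitem[Maz13]{Maz13}
M.~Mazzucchelli, \emph{Symplectically degenerate maxima via generating functions}, Math. Z. \textbf{275} (2013); arXiv:1102.2021.

\bibitem[Wil66]{Wil66}
F.~W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. \textbf{84} (1966), 529--536.

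\bibitem[Yan16]{Yan16}
J.~Yan, \emph{Existence of periodic points near an isolated fixed point with Lefschetz index one and zero rotation for area preserving surface homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1409.3752.

\end{thebibliography}

\end{document}
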